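\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{question}[prop]{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{rem*}{Remark}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fhi}{\varphi}
\newcommand{\ro}{\varrho}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Fixed points for compact orbits in Hilbert spaces]{Fixed points for compact orbits\\ in Hilbert spaces}
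\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every non-amenable locally compact $\sigma$-compact group has a continuous affine action on a separable Hilbert space which preserves a norm-compact convex set and fixes no point. We prove this by an elementary argument, answering two questions of Gheysens and Monod.

We then determine how small the linear part can be. It can be dominated by any weight whose reciprocal is square-integrable, and the square cannot be replaced by any function of smaller order. For groups on $m$ generators, the optimal Lipschitz constant is $\sqrt{2m-1}$. For free groups and their wreath products with amenable groups, we find the exact threshold.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Amenability of a topological group $G$ means that $G$ fixes a point whenever it acts continuously and affinely on a non-empty compact convex subset of a locally convex space. How few of these actions suffice to detect amenability?

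Gheysens and Monod~\cite[Thm.~A]{GM} proved that for locally compact $\sigma$-compact groups it is enough to test affine actions on a Hilbert space with a bounded orbit, that is, with an invariant \emph{weakly} compact convex set; see also~\cite{Gh}. Their argument starts from surface groups and reaches the general case by extending the Gaboriau--Lyons theorem~\cite{GL} to locally compact groups. In~\cite[\S9]{GM} they ask whether there is an elementary proof, and whether \emph{norm}-compact sets already suffice. They observe that such sets can be obtained for discrete groups containing a non-abelian free group, but leave both questions open even for countable groups.

We answer both questions positively. A \emph{weight} on a locally compact group $G$ is a locally bounded Borel function $\omega\colon G\to[1,\infty)$ with
$$\omega(e)=1,\qquad \omega(g\inv)=\omega(g),\qquad \omega(gh)\leq\omega(g)\,\omega(h).$$
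If $G$ is $\sigma$-compact, there is always a weight with $1/\omega\in L^2(G)$ (Lemma~\ref{lem:weight}). Throughout, Hilbert spaces are real, affine actions are by continuous affine maps, and $\pi$ denotes the linear part.

\begin{thmintro}\label{thm:compact}
Let $G$ be a non-amenable locally compact $\sigma$-compact group. Then $G$ has a continuous affine action without fixed point on a separable Hilbert space $V$ which preserves a non-empty norm-compact convex set.

Given any weight with $1/\omega\in L^2(G)$, one can arrange that $\|\pi(g)\|\leq\omega(g)$ for all $g\in G$, and that for some compact set $L\se G$
$$\inf_{v\in V}\ \sup_{h\in L}\|hv-v\|>0.$$
\end{thmintro}

\noindent
(Thus the fixed point property for norm-compact convex sets in Hilbert spaces is equivalent to amenability for these groups.)

\subsection*{The size of the linear part}
By the Ryll-Nardzewski theorem, $\pi$ cannot be uniformly bounded in Theorem~\ref{thm:compact}. It remains to find out how fast it has to grow. We say that an affine action is \emph{dominated} by a function $\omega$ if $\|\pi(g)\|\leq c\,\omega(g)$ for some constant $c$ and all $g$.

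Suppose that $G$ is finitely generated, with word length $|\cdot|$ and growth rate $a=\lim_n\#\{g:|g|\leq n\}^{1/n}$. Theorem~\ref{thm:compact} applies to $\omega(g)=T^{|g|}$ for every $T>\sqrt a$. (For bounded orbits, this estimate is implicit in~\cite{GM}.) The square root is optimal, in the following exact form.

\begin{thmintro}\label{thm:constant}
For an integer $m\geq2$ and a real number $T\geq1$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $T\geq\sqrt{2m-1}$.
\item Every non-amenable group with $m$ given generators has a fixed point free affine action on a Hilbert space which has a bounded orbit and is dominated by $T^{|g|}$.
\item Every non-amenable group with $m$ given generators has a fixed point free affine action on a separable Hilbert space which preserves a non-empty norm-compact convex set and in which the generators and their inverses are $T$-Lipschitz.
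\end{enumerate}
\end{thmintro}

Individual groups can do much better than this uniform bound, and for one family we obtain the complete answer. Let $\FF_r$ be the free group of rank $r\geq 2$ and let $Q$ be a group with a given finite generating set. We generate $\FF_r\wr Q=\big(\bigoplus_Q\FF_r\big)\rtimes Q$ by this set together with a basis of the copy of $\FF_r$ indexed by $e$. Write $\beta_Q(n)=\#\{q\in Q:|q|\leq n\}$.

\begin{thmintro}\label{thm:wreath}
Let $G=\FF_r\wr Q$ with $Q$ finitely generated and amenable. For a non-decreasing function $\ro\colon\NN\to[1,\infty)$ with $\ro(n+k)\leq\ro(n)\ro(k)$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\sum_n\beta_Q(n)\,\ro(n)^{-2}<\infty$.
\item $G$ has a fixed point free affine action on a Hilbert space which has a bounded orbit and is dominated by $\ro(|g|)$.
\item $G$ has a fixed point free affine action on a separable Hilbert space which preserves a non-empty norm-compact convex set and satisfies $\|\pi(g)\|\leq\ro(|g|)$.
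\end{enumerate}
\end{thmintro}

For instance, $\ro(n)=(1+n)^\sigma$ is possible for $\FF_r\wr\ZZ^d$ exactly when $\sigma>(d+1)/2$. For free groups the condition reads $\sum\ro(n)^{-2}<\infty$, and no finitely generated group can do better (Corollary~\ref{cor:universal}).

Finally, the hypothesis $1/\omega\in L^2(G)$ in Theorem~\ref{thm:compact} is sharp on a much finer scale than that of the exponents.

\begin{thmintro}\label{thm:orlicz}
Let $\Phi\colon(0,1]\to[0,\infty)$ satisfy $\Phi(t)/t^2\to0$ as $t\to0$. There is a countable non-amenable group $G$ with a weight $\omega$ such that
$$\sum_{g\in G}\Phi\big(1/\omega(g)\big)<\infty$$
and such that every affine $G$-action on a Hilbert space which is dominated by $\omega$ and has a bounded orbit has a fixed point.
\end{thmintro}

\noindent
(Taking $\Phi(t)=t^2/(1-\log t)$, one gets an example with $1/\omega\in\ell^p(G)$ for all $p>2$ at once.)

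\subsection*{Outline for countable groups}
A countable non-amenable group carries a bounded flow with a unit source at every point. In other words, there are $s_1,\dots,s_n\in G$ and bounded functions $\fhi_1,\dots,\fhi_n$ on $G$ such that
\begin{equation}\label{eq:div}
\sum_{i=1}^n\big(\fhi_i(g)-\fhi_i(gs_i)\big)=1\qquad\text{for all }g\in G.
\end{equation}
Our Hilbert space is the affine space of \emph{all} solutions of~\eqref{eq:div} in $\ell^2(G,\omega^{-2})^n$, on which $G$ acts by left translations. A bounded solution has a relatively compact orbit, because the measure $\omega^{-2}$ is finite and atomic. A fixed point would be an $n$-tuple of constants, and constants do not solve~\eqref{eq:div}. This is the whole construction.

Such flows are the Ponzi schemes of Block--Weinberger~\cite{BW}; compare also Willis~\cite{Wi}. The embedding of $G$-spaces into a weighted $L^2$-space by orbit maps goes back to Baayen--de Groot~\cite{BdG} and de Vries~\cite{dV}. Weighted $L^2$-spaces are also the basic tool of~\cite{GM}.

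\subsection*{About the lower bounds}
The optimality statements all come from one inequality, Proposition~\ref{prop:martingale}. A random walk applied to a suitable point of a bounded invariant convex set is a bounded martingale, so its increments are square-summable. If there is no fixed point, these increments can be small only where $\pi$ is large. Running independent walks in many commuting conjugates of a subgroup produces many more orthogonal increments, and in suitable groups there are almost as many such conjugates as group elements.

Probabilistic arguments for fixed points go back to Ryll-Nardzewski~\cite{RN}. For a single walk, the closest statement known to us is an estimate of Izeki, Kondo and Nayatani announced in~\cite[Lemma~5.1]{Na}: the $n$-step energy of a non-constant harmonic equivariant map grows at least like $n^{1-2\sigma}$ when $\pi$ grows at most like $|g|^\sigma$ with $\sigma<1/2$. Commuting conjugates are a familiar source of vanishing theorems in bounded cohomology, see e.g.~\cite{Mo}. That some groups require exponential growth follows from Lafforgue's strong property~(T)~\cite{La}; the point of Theorem~\ref{thm:constant} is the exact rate.

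\section{Weights}\label{sec:weights}
In this section and the next, $G$ is a locally compact $\sigma$-compact group. We write $m_G$ or $\mathrm{d}g$ for a left Haar measure and $\Delta$ for the modular function, so that $\int f(gs)\dd g=\Delta(s)\inv\int f(g)\dd g$. The two lemmas below are essentially known (see~\cite{dV} and~\cite[\S3]{GM}); we include the short proofs.

\begin{lem}\label{lem:weight}
There is a weight $\omega$ on $G$ with $1/\omega\in L^2(G)$.
\end{lem}

\begin{proof}
Choose a compact neighbourhood $U$ of $e$ and compact symmetric sets $K_1,K_2,\dots$ whose interiors cover $G$. Choose non-empty finite sets $A_n$ with $UK_n\se A_nU$ and put $t_n=2^n|A_n|$. Define
$$\omega(g)=\min\big\{t_{n_1}\cdots t_{n_k}\ :\ k\geq0,\ g\in K_{n_1}\cdots K_{n_k}\big\},$$
where the empty product of sets is $\{e\}$. Only finitely many products of the $t_n$ lie below a given bound. Hence the minimum is attained and the sublevel sets of $\omega$ are compact; in particular $\omega$ is Borel. The other properties of a weight are clear.

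By induction, $UK_{n_1}\cdots K_{n_k}\se A_{n_1}\cdots A_{n_k}U$. Therefore $K_{n_1}\cdots K_{n_k}$ has measure at most $|A_{n_1}|\cdots|A_{n_k}|\,m_G(U)$, and
\[\int_G\omega(g)^{-2}\dd g\leq m_G(U)\sum_{k\geq0}\Big(\sum_{n\geq1}|A_n|\,t_n^{-2}\Big)^k\leq m_G(U)\sum_{k\geq0}3^{-k}.\qedhere\]
\end{proof}

Fix any weight with $1/\omega\in L^2(G)$. Then $\mathrm{d}\mu=\omega^{-2}\dd g$ is a finite Radon measure with the same null sets as $m_G$.

\begin{lem}\label{lem:regular}
The formula $(\lambda(h)\fhi)(g)=\fhi(h\inv g)$ defines a jointly continuous representation of $G$ on $L^2(G,\mu)$, and $\|\lambda(h)\|\leq\omega(h)$.
\end{lem}

\begin{proof}
Since $\omega(g)\leq\omega(h)\,\omega(hg)$, we have
$$\|\lambda(h)\fhi\|^2=\int_G\fhi(g)^2\,\omega(hg)^{-2}\dd g\leq\omega(h)^2\|\fhi\|^2.$$
For $\fhi\in C_c(G)$, the map $h\mapsto\lambda(h)\fhi$ is continuous for the supremum norm, hence for the norm of $L^2(G,\mu)$. Joint continuity follows because $C_c(G)$ is dense and $\omega$ is locally bounded.
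\end{proof}

\section{A divergence equation and the proof of Theorem~\ref{thm:compact}}\label{sec:div}
We need a continuous version of~\eqref{eq:div}. It matters that this is an exact equation, since its solutions must form an affine space.

\begin{lem}\label{lem:div}
Let $X$ be a non-empty compact Hausdorff $G$-space without invariant Radon probability measure. There are $s_1,\dots,s_n\in G$ and $f_1,\dots,f_n\in C(X)$ such that
$$\sum_{i=1}^n\big(f_i(x)-f_i(s_i\inv x)\big)=1\qquad\text{for all }x\in X.$$
\end{lem}

\begin{proof}
By weak-* compactness of $\Prob(X)$, there are $s_1,\dots,s_n\in G$ without a common invariant probability measure. The function $\nu\mapsto\sum_i\|\nu-s_i\inv\nu\|$ is weak-* lower semi-continuous, so it has a minimum $\varepsilon>0$ on $\Prob(X)$. For a signed measure $\nu$, we deduce that
$$\sum_i\|\nu-s_i\inv\nu\|\ \geq\ \sum_i\big\|\,|\nu|-s_i\inv|\nu|\,\big\|\ \geq\ \varepsilon\|\nu\|.$$
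This says that the adjoint of the operator
$$C(X)^n\longrightarrow C(X),\qquad(f_i)_i\longmapsto\sum_i(f_i-f_i\circ s_i\inv)$$
is bounded below. Hence the operator is onto~\cite[Thm.~4.13]{Ru}, and its range contains the constant function $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $X$ be a non-empty compact convex $G$-space without fixed point. It has no invariant probability measure, since the barycenter would be fixed. Take $s_i$ and $f_i$ as in Lemma~\ref{lem:div}, and $\omega$ and $\mu$ as in Section~\ref{sec:weights}.

Let $G$ act diagonally by $\lambda$ on $\sH=L^2(G,\mu)^n$. Let $\sA\se\sH$ be the set of all $\fhi=(\fhi_1,\dots,\fhi_n)$ which satisfy~\eqref{eq:div} almost everywhere. This makes sense because right translations preserve null sets. The set $\sA$ is an affine subspace. It is closed, since a convergent sequence in $\sH$ has a subsequence converging almost everywhere. It is invariant, since left and right translations commute.

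For $x\in X$, define $\fhi^x_i(g)=f_i(g\inv x)$. Then $\fhi^x\in\sA$ by Lemma~\ref{lem:div}, and $\lambda(h)\fhi^x=\fhi^{hx}$. We claim that $x\mapsto\fhi^x$ is norm-continuous. Indeed, if a net $x_\alpha$ converges to $x$, then $\fhi^{x_\alpha}\to\fhi^x$ uniformly on compact subsets of $G$, by continuity of $G\times X\to X$. All these functions are bounded by the same constant, and $\mu$ gives arbitrarily small mass to the complement of a suitable compact set. The claim follows.

Thus $\{\fhi^x:x\in X\}$ is invariant and norm-compact, and so is its closed convex hull $K$. Let $V\se\sA$ be the closed affine span of $K$. After choosing an origin, $V$ is a separable Hilbert space with a continuous affine $G$-action. The linear part is a subrepresentation of $\sH$, so $\|\pi(g)\|\leq\omega(g)$.

It remains to bound the displacement of $\fhi\in\sA$ from below. Note that each $\fhi_i$ is locally integrable for $m_G$, since $\omega$ is locally bounded. Fix $\psi\in C_c(G)$ with $\int\psi=1$ and put $\psi_i(g)=\Delta(s_i)\inv\psi(gs_i\inv)$, so that $\int\psi_i=1$. Integrating~\eqref{eq:div} against $\psi$ gives
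\begin{align*}
1&=\sum_i\Big(\int\fhi_i\psi-\int\fhi_i\psi_i\Big)
=\sum_i\iint\big(\fhi_i(g)-\fhi_i(g')\big)\,\psi(g)\,\psi_i(g')\dd g'\dd g\\
&=\sum_i\iint\big(\fhi_i(g)-\fhi_i(hg)\big)\,\psi(g)\,\psi_i(hg)\,\Delta(g)\dd g\dd h,
\end{align*}
where we substituted $g'=hg$. Let $L$ be a compact symmetric set containing all $(\supp\psi_i)(\supp\psi)\inv$. The last integrand vanishes unless $h\in L$ and $g\in\supp\psi$. By the Cauchy--Schwarz inequality,
$$1\leq c\,\sup_{h\in L}\|\lambda(h)\fhi-\fhi\|$$
with a constant $c$ independent of $\fhi$. In particular, no point of $V$ is fixed.
\end{proof}

\section{Commuting conjugates}\label{sec:martingale}
From now on all groups are discrete. If an affine action on a Hilbert space has a bounded orbit, then the closed convex hull $C$ of this orbit is invariant and weakly compact. The points of $C$ fixed by a given subgroup form a weakly compact convex set. Hence a subgroup fixes a point of $C$ as soon as each of its finitely generated subgroups does.

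\begin{prop}\label{prop:martingale}
Let $G$ act affinely on a Hilbert space $V\neq0$, preserving a non-empty bounded closed convex set $C$. Let $\Gamma<G$ be generated by a finite set $S\neq\varnothing$. Let $(g_i)_{i\in I}$ be a family in $G$ such that $g_i\Gamma g_i\inv$ commutes with $g_j\Gamma g_j\inv$ whenever $i\neq j$. For $k\geq0$, put
$$\kappa(i,k)=\max_{\gamma\in S^k}\big\|\pi(g_i\gamma)\inv\big\|.$$
If $\sum_{i\in I}\sum_{k\geq0}\kappa(i,k)^{-2}=\infty$, then $\Gamma$ fixes a point of $C$.
\end{prop}

\begin{proof}
The convex continuous function $u\mapsto|S|\inv\sum_{s\in S}\|su-u\|^2$ attains a minimum $\delta$ on $C$, and we must show that $\delta=0$. It suffices to prove that
\begin{equation}\label{eq:bessel}
\delta\,\sum_{i\in J}\ \sum_{k=0}^{n-1}\kappa(i,k)^{-2}\ \leq\ \diam(C)^2
\end{equation}
for every finite set $J\se I$ and every $n\geq1$.

For $i\in J$, define $M_i\colon C\to C$ by $M_iu=|S|\inv\sum_{s\in S}g_isg_i\inv u$. These affine maps are weakly continuous and commute with each other. By the Markov--Kakutani theorem, they have a common fixed point $v\in C$.

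Let $\sigma_{i,k}$, for $i\in J$ and $1\leq k\leq n$, be independent uniform random elements of $S$. Put $\gamma_{i,k}=\sigma_{i,1}\cdots\sigma_{i,k}$ and $w_{i,k}=g_i\gamma_{i,k}g_i\inv$, with $\gamma_{i,0}=e$. Consider the random vectors
$$Y=\Big(\prod_{i\in J}w_{i,n}\Big)v-v\qquad\text{and}\qquad Y_i=w_{i,n}v-v.$$
Since $\EE\,w_{i,n}v=M_i^nv=v$, the $Y_i$ are centered. Being independent, they are orthogonal in $L^2$. Next, the factors of the product commute, so we can move $w_{i,n}$ to the left and average over the others. This shows that $Y_i$ is the conditional expectation of $Y$ given $\sigma_{i,1},\dots,\sigma_{i,n}$. Hence $\EE\langle Y,Y_i\rangle=\EE\|Y_i\|^2$, and Bessel's inequality gives
\begin{equation}\label{eq:first}
\sum_{i\in J}\EE\|Y_i\|^2\leq\EE\|Y\|^2\leq\diam(C)^2.
\end{equation}

For fixed $i$, the sequence $(w_{i,k}v)_k$ is a martingale because $M_iv=v$. With $v_i=g_i\inv v\in C$, its increments are
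$$w_{i,k+1}v-w_{i,k}v=\pi(g_i\gamma_{i,k})\big(\sigma_{i,k+1}v_i-v_i\big).$$
This vector has norm at least $\kappa(i,k)\inv\|\sigma_{i,k+1}v_i-v_i\|$. Martingale increments are orthogonal, so
$$\EE\|Y_i\|^2\geq\delta\sum_{k=0}^{n-1}\kappa(i,k)^{-2}.$$
Together with~\eqref{eq:first}, this proves~\eqref{eq:bessel}.
\end{proof}

\section{Wreath products}\label{sec:wreath}
We write elements of the restricted wreath product $\Lambda\wr Q$ as pairs $(f,q)$, where $f\colon Q\to\Lambda$ has finite support. This group acts faithfully on $Q\times\Lambda$ by
\begin{equation}\label{eq:action}
(f,q)(p,y)=\big(qp,\,f(qp)\,y\big).
\end{equation}

We begin with a fixed point theorem. It is stated for subgroups of wreath products, as this is what Theorem~\ref{thm:constant} requires.

\begin{prop}\label{prop:fixed}
Let $\Lambda$ be any group and $Q$ an amenable group. Let $G<\Lambda\wr Q$ be a subgroup which projects onto $Q$ and has a given finite generating set; endow $Q$ with the image of this set. Let $\ro\colon\NN\to[1,\infty)$ be non-decreasing with
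$$\sum_n\beta_Q(n)\,\ro(n)^{-2}=\infty.$$
Then every affine $G$-action on a Hilbert space dominated by $\ro(|g|)$ fixes a point in each non-empty bounded closed convex invariant set $C$.
\end{prop}

\begin{proof}
Let $B$ be the kernel of $G\to Q$ and let $\Gamma<B$ be generated by a finite set $S\neq\varnothing$. Choose an integer $\ell\geq1$ bounding the lengths in $G$ of the elements of $S$, and a non-empty finite set $A\se Q$ containing their supports.

Run through $Q$ in order of non-decreasing length, and select $q$ if $qA$ is disjoint from $q'A$ for all previously selected $q'$. Let $I$ be the set of selected elements. Every $q\in Q$ lies in $q'AA\inv$ for some $q'\in I$ with $|q'|\leq|q|$. Lift each $q\in I$ to some $g_q\in G$ with $|g_q|=|q|$. The group $g_q\Gamma g_q\inv$ is supported on $qA$, so these conjugates commute pairwise.

In the notation of Proposition~\ref{prop:martingale}, we have $\kappa(q,k)\leq c\,\ro(|q|+\ell k)$. Since $\ro$ is non-decreasing,
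$$\ell\,|A|^2\sum_{q\in I}\sum_{k\geq0}\ro(|q|+\ell k)^{-2}\ \geq\ \sum_{q\in Q}\sum_{k\geq0}\ro(|q|+k)^{-2}\ =\ \sum_n\beta_Q(n)\,\ro(n)^{-2}.$$
The last sum diverges, and thus $\Gamma$ fixes a point of $C$.

It follows that the weakly compact convex set $C^B$ is non-empty. The amenable group $G/B\cong Q$ acts on it by weakly continuous affine maps and therefore has a fixed point.
\end{proof}

The case where $Q$ is trivial deserves to be stated separately.

\begin{cor}\label{cor:universal}
Let $G$ be any finitely generated group and let $\ro\colon\NN\to[1,\infty)$ be non-decreasing with $\sum\ro(n)^{-2}=\infty$. Every affine $G$-action on a Hilbert space which is dominated by $\ro(|g|)$ and has a bounded orbit has a fixed point.\qed
\end{cor}

For the opposite direction we use a divergence equation again. On a tree there is a family of solutions whose differences are very sparse, and this permits a much smaller weight.

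\begin{prop}\label{prop:trees}
Let $r\geq2$, let $Q$ be finitely generated and let $G=\FF_r\wr Q$. Let $\ro\colon\NN\to[1,\infty)$ be non-decreasing and submultiplicative with $\sum_n\beta_Q(n)\ro(n)^{-2}<\infty$.

Then $G$ has a fixed point free affine action on a separable Hilbert space which preserves a non-empty norm-compact convex set and satisfies $\|\pi(g)\|\leq\ro(|g|)$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_r$ be the basis of $\FF_r$. Turn $Q\times\FF_r$ into a forest by drawing an oriented edge of type $j$ from $(p,y)$ to $(p,yx_j)$, and let $E$ be the set of these edges. The action~\eqref{eq:action} preserves the forest and is transitive on the edges of each type.

Give the vertex $(p,y)$ the height $|p|+|y|$, and let the height $d(\epsilon)$ of an edge $\epsilon$ be the smaller of the heights of its endpoints. A generator of $G$ changes heights by at most one. Therefore $\ro(d(\epsilon))\leq\ro(|g|)\,\ro(d(g\epsilon))$ for all $g\in G$. It follows that translation by $g$ has norm at most $\ro(|g|)$ on the Hilbert space
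$$\sH=\Big\{\fhi\colon E\to\mathbf{R}\ :\ \sum_{\epsilon\in E}\fhi(\epsilon)^2\,\ro(d(\epsilon))^{-2}<\infty\Big\}.$$

Let $X$ be the compact $G$-space of all choices $\xi=(\xi_p)_{p\in Q}$ of an end $\xi_p$ in each tree $\{p\}\times\FF_r$. Define $\fhi^\xi\colon E\to\{0,1\}$ to be $1$ exactly on the edges pointing away from the chosen end of their tree. The map $\xi\mapsto\fhi^\xi$ is equivariant and pointwise continuous.

For a function $\fhi$ on $E$, let $\dive\fhi$ at a vertex be the sum of $\fhi$ over the $r$ outgoing edges minus its sum over the $r$ incoming edges. Exactly one of these $2r$ edges lies on the ray from the vertex to the chosen end. If that edge is outgoing, the two sums for $\fhi^\xi$ are $r-1$ and $0$. If it is incoming, they are $r$ and $1$. Thus $\dive\fhi^\xi=r-1$ everywhere.

Fix $\eta\in X$. In the tree indexed by $p$, the difference $\fhi^\xi-\fhi^\eta$ is supported on the geodesic line joining $\xi_p$ to $\eta_p$ (and vanishes if they coincide). Such a line has at most two edges of each height, and none of height less than $|p|$. So the support contains at most $2\beta_Q(n)$ edges of height $n$, and
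$$\sum_{d(\epsilon)\geq N}\big(\fhi^\xi(\epsilon)-\fhi^\eta(\epsilon)\big)^2\ro(d(\epsilon))^{-2}\ \leq\ 2\sum_{n\geq N}\beta_Q(n)\,\ro(n)^{-2}$$
for all $N$, uniformly in $\xi$. Only finitely many edges have height less than $N$. Hence $\xi\mapsto\fhi^\xi-\fhi^\eta$ is a norm-continuous map from $X$ to $\sH$.

Consequently $G$ acts on the affine Hilbert space $\fhi^\eta+\sH$, and preserves its closed affine subspace
$$V=\{\fhi\in\fhi^\eta+\sH\ :\ \dive\fhi=r-1\}.$$
The closed convex hull of $\{\fhi^\xi:\xi\in X\}$ is an invariant norm-compact subset of $V$. A $G$-invariant function on $E$ depends only on the type of the edge, so its divergence vanishes. As $r\geq2$, there is no fixed point in $V$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:constant} and~\ref{thm:wreath}}
Theorem~\ref{thm:wreath} is now immediate: (i)$\Rightarrow$(iii) is Proposition~\ref{prop:trees}, (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) follows from Proposition~\ref{prop:fixed}.

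\medskip
For Theorem~\ref{thm:constant} we use two facts about groups with $m\geq2$ generators.
\begin{enumerate}[label=(\alph*)]
\item The growth rate is at most $2m-1$, with equality only if the generators form a free basis~\cite[\S V]{GH}.
\item For every $\varepsilon>0$, there is an amenable group on $m$ generators with growth rate at least $2m-1-\varepsilon$ (Arzhantseva--Guba--Guyot~\cite[Thm.~3]{AGG}).
\end{enumerate}

Assume~(i), and let $G$ be non-amenable with $m$ given generators. If they form a free basis, apply Proposition~\ref{prop:trees} with $Q$ trivial and $\ro(n)=T^n$. Otherwise the growth rate is strictly less than $T^2$ by~(a), so that $\sum_gT^{-2|g|}<\infty$, and we apply Theorem~\ref{thm:compact}. This proves~(iii), which clearly implies~(ii).

Suppose now that $T^2<2m-1$; we construct a counterexample to~(ii). By~(b), there is an amenable group $Q$ with generators $s_1,\dots,s_m$ and growth rate at least $T^2$. Since $\beta_Q$ is submultiplicative, $\beta_Q(n)\geq T^{2n}$ for all $n$. We shall lift the $s_i$ to $\FF_2\wr Q$, in the manner of the Kaloujnine--Krasner embedding, so that they generate a non-amenable group.

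Consider the graph with vertex set $Q$ and an edge from $p$ to $s_ip$ for each $p$ and $i$. Its fundamental group is isomorphic to the kernel of $\FF_m\to Q$. This kernel is non-amenable because $Q$ is amenable. Hence a spanning tree of the graph misses at least two edges. Label two such edges by the basis elements $x_1,x_2$ of $\FF_2$, and label every other edge by the identity. Let $f_i(s_ip)$ be the label of the $i$-th edge starting at $p$. Each $f_i\colon Q\to\FF_2$ has finite support, and we define
$$G=\big\langle(f_1,s_1),\dots,(f_m,s_m)\big\rangle\ <\ \FF_2\wr Q.$$

By~\eqref{eq:action}, the generator $(f_i,s_i)$ moves the first coordinate of $(p,y)$ along an edge and multiplies the second coordinate by the label of that edge. For $j=1,2$, there is a loop based at $e$ which crosses the edge labelled $x_j$ once, in the positive direction, and otherwise stays in the spanning tree. The corresponding word in the generators is an element $(f,e)\in G$ with $f(e)=x_j$. Thus the homomorphism $(f,e)\mapsto f(e)$ maps the kernel of $G\to Q$ onto $\FF_2$, and $G$ is non-amenable.

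On the other hand, $\sum_n\beta_Q(n)T^{-2n}=\infty$. By Proposition~\ref{prop:fixed}, every affine $G$-action on a Hilbert space which is dominated by $T^{|g|}$ and has a bounded orbit has a fixed point. So~(ii) fails, and Theorem~\ref{thm:constant} is proved.

\section{Proof of Theorem~\ref{thm:orlicz}}
We construct finitely generated groups $G_0<G_1<\cdots$ with weights $\omega_j$, each extending the previous one, such that
$$Z_j=\sum_{g\in G_j}\omega_j(g)^{-2}<\infty.$$
Start with $G_0=\FF_2$ and $\omega_0(g)=2^{|g|}$. Given $G_j$ and $\omega_j$, choose an integer $N_j\geq2$ so large that
\begin{equation}\label{eq:choice}
\Phi(t)\leq\frac{2^{-j}\,t^2}{Z_j(1+Z_j)\exp(Z_j)}\qquad\text{for all }t\leq N_j^{-1/2}.
\end{equation}
Let $G_{j+1}=G_j\wr(\ZZ/N_j)$ and identify $G_j$ with the copy indexed by $0$. For $g=(f,q)\in G_{j+1}$, put
$$\Sigma(g)=\supp(f)\cup\{0,q\},\qquad\omega_{j+1}(g)=N_j^{(|\Sigma(g)|-1)/2}\prod_{p\in\ZZ/N_j}\omega_j\big(f(p)\big).$$
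The point of this choice is that the bound below does not depend on $N_j$.

\begin{lem}\label{lem:step}
The function $\omega_{j+1}$ is a weight extending $\omega_j$. It is at least $\sqrt{N_j}$ outside $G_j$, and $Z_{j+1}\leq Z_j(1+Z_j)\exp(Z_j)$.
\end{lem}

\begin{proof}
For $g=(f,q)$, we have $\Sigma(g\inv)=\Sigma(g)-q$ and
$$\Sigma(gg')\se\Sigma(g)\cup\big(q+\Sigma(g')\big).$$
Both sets on the right contain $q$, so $|\Sigma(\cdot)|-1$ is symmetric and subadditive. The product over $p$ is symmetric and submultiplicative because $\omega_j$ is. Hence $\omega_{j+1}$ is a weight. Moreover, $|\Sigma(g)|=1$ exactly when $g\in G_j$, which gives the next two assertions.

To estimate $Z_{j+1}$, first choose the set $\Sigma\ni0$, of size $k+1$ say. Then choose $q\in\Sigma$, and finally $f$ supported in $\Sigma$. This gives
\begin{align*}
Z_{j+1}&\leq\sum_{k\geq0}\binom{N_j-1}{k}(k+1)\,Z_j^{k+1}N_j^{-k}\\
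&\leq Z_j\sum_{k\geq0}\frac{(k+1)Z_j^k}{k!}=Z_j(1+Z_j)\exp(Z_j).\qedhere
\end{align*}
\end{proof}

Let $G=\bigcup_jG_j$, with the weight $\omega$ extending all $\omega_j$. This group is countable, and it is non-amenable since it contains $\FF_2$. The sum of $\Phi(1/\omega)$ over $G_0$ is finite, because $Z_0<\infty$ and $\Phi(t)\leq t^2$ for small $t$. By~\eqref{eq:choice} and Lemma~\ref{lem:step}, the sum over $G_{j+1}\setminus G_j$ is at most $2^{-j}$. Therefore $\sum_G\Phi(1/\omega)<\infty$.

Consider an affine $G$-action on a Hilbert space with $\|\pi(g)\|\leq c\,\omega(g)$, and let $C$ be the closed convex hull of a bounded orbit. Fix $j$. Let $I$ be the set of all non-trivial elements $q$ of the subgroups $\ZZ/N_l<G_{l+1}$, where $l\geq j$. Such an element has weight $\sqrt{N_l}$.

The conjugates $qG_jq\inv$ for $q\in I$ commute pairwise. Indeed, two conjugates with the same $l$ lie in different copies of $G_l$ inside $G_{l+1}$. If they come from $l<l'$, then inside $G_{l'+1}$ the first lies in the copy of $G_{l'}$ indexed by $0$ and the second lies in another copy.

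We apply Proposition~\ref{prop:martingale} to $\Gamma=G_j$, keeping only the terms with $k=0$:
$$\sum_{q\in I}\kappa(q,0)^{-2}\geq c^{-2}\sum_{l\geq j}\frac{N_l-1}{N_l}=\infty.$$
Thus each $G_j$ fixes a point of $C$, and by weak compactness so does $G$. This proves Theorem~\ref{thm:orlicz}.

\section{Remarks and questions}

\begin{rem}
The compact convex set in Theorem~\ref{thm:compact} can be prescribed to be $\Prob(X)$, for any compact metrizable $G$-space $X$ without invariant probability measure. To see this, extend $f_1,\dots,f_n$ to a sequence $(f_i)$ spanning a dense subspace of $C(X)$, with $\sum\|f_i\|_\infty^2<\infty$. Run the proof in $L^2(G,\mu;\ell^2)$, imposing~\eqref{eq:div} on the first $n$ coordinates only. The map $\nu\mapsto\int\fhi^x\dd\nu(x)$ from $\Prob(X)$ onto $K$ is affine, equivariant and continuous. It is also injective: the $i$-th coordinate of the image of $\nu$ is a continuous function on $G$ whose value at $e$ is $\nu(f_i)$.
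\end{rem}

\begin{rem}
It is pointed out in~\cite[\S1]{GM} that $\sigma$-compactness cannot be dropped, because of groups with Bergman's property. Proposition~\ref{prop:martingale} gives examples of a different nature. Let $Q$ be any uncountable amenable discrete group. Every finite subset of $Q$ has uncountably many pairwise disjoint translates, and an uncountable sum of positive numbers diverges. Arguing as for Proposition~\ref{prop:fixed}, we see that \emph{every} affine action of $\FF_2\wr Q$ on a Hilbert space with a bounded orbit has a fixed point. Yet this group is non-amenable and maps onto~$\ZZ$.
\end{rem}

Theorem~\ref{thm:constant} settles the uniform problem, but for a given group the least possible growth is unknown to us in general. The counterexamples in its proof come arbitrarily close to the bound $\sqrt a$, and we have not shown that any one group attains it.

\begin{question}
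Is there a finitely generated non-amenable group, of growth rate $a$, such that for every $T<\sqrt a$ all affine actions on Hilbert spaces which are dominated by $T^{|g|}$ and have a bounded orbit have a fixed point?
\end{question}

At the other end of the scale, Theorem~\ref{thm:wreath} suggests the following.

\begin{question}
Which finitely generated groups have a fixed point free affine action on a Hilbert space with a bounded orbit and with linear part of polynomial growth?
\end{question}

\end{document}
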